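\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,margin=3truecm]{geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\def\eps{{\varepsilon}}
\def\R{\mathbb{R}}
\def\O{\Omega}
\def\Ob{\overline{\Omega}}
\def\E{\mathcal{E}}
\def\KK{\mathcal{K}}
\def\bn{\boldsymbol{\nu}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}
\newtheorem{exam}[theo]{Example}

\title[Long-range forces in DFT with strictly correlated electrons]{Binding, long-range forces and charge transfer in Density Functional Theory with Coulomb optimal transport cost}
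\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dissociation of molecules when the electron repulsion is replaced by the multi-marginal Coulomb transport cost. The numbers of electrons and nuclei are arbitrary, and the kinetic energy is fermionic or bosonic. We prove that the fragments of a neutral molecule, suitably placed at distances of order $R$, always attract with an energy of order at least $R^{-3}$. It follows that every neutral molecule has an equilibrium geometry. Under a neutrality condition, which we verify for all systems of hydrogen and helium atoms, the order $R^{-3}$ is exact and the coefficient is the value of a transport problem between dipoles. For $\mathrm H_2$ the energy is $-1-4R^{-3}+o(R^{-3})$, so London's $R^{-6}$ law fails. We also prove that the fragments can keep definite numbers of electrons only if their Kohn--Sham levels are filled up to a common Fermi level. As a result the model is not size consistent; for instance, it does not dissociate $\mathrm{LiH}^+$ into $\mathrm{Li}^+$ and $\mathrm H$.
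\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The dependence of the electronic energy on the positions of the nuclei determines whether a molecule exists, into which pieces it breaks, and which forces act between the pieces. Density Functional Theory computes this energy by minimizing a functional of the electron density $\rho$, where $\int\rho\,dx=N$ is the number of electrons. We consider the model of Strictly Correlated Electrons (SCE), which originates in \cite{sei99,sgs07,mg12} and was identified with an optimal transport problem in \cite{bdg12,cfk13}. In atomic units its functional is
\be\label{defF}
F(\rho)=T(\rho)+C(\rho)-U(\rho),
\ee
with the following three terms.
\begin{itemize}
\item The {\it kinetic energy} depends on an integer $q\ge1$, the maximal occupation of an orbital:
$$T(\rho)=\inf\Big\{\Tr\big(-\tfrac12\Delta\gamma\big)\ :\ 0\le\gamma\le q,\ \rho_\gamma=\rho\Big\}.$$
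Here $\gamma$ is an operator on $L^2(\R^3)$ and $\rho_\gamma(x)=\gamma(x,x)$. The choice $q=2$ is the Kohn--Sham kinetic energy of electrons, fractional occupations being allowed. For $q\ge N$ one gets the bosonic energy $\frac12\int|\nabla\sqrt\rho|^2\,dx$.
\item The {\it correlation term} is the transport cost
$$C(\rho)=\inf\bigg\{\int\sum_{i<j}\frac{1}{|x_i-x_j|}\,dP\ :\ \sum_{i=1}^N\pi_i^\#P=\rho\bigg\},$$
where $P$ runs over the probabilities on $(\R^3)^N$ and $\pi_i^\#P$ is the $i$-th marginal.
\item The {\it potential term} is $U(\rho)=\int V_\nu\,\rho\,dx$, where $V_\nu=\nu*|x|^{-1}$ and the measure $\nu=\sum_{i=1}^MZ_i\delta_{X_i}$ describes nuclei of charges $Z_i>0$ at distinct points $X_i$.
\end{itemize}
The energy of the molecule is
$$E(\nu)=\inf_\rho F(\rho)+I(\nu),\qquad I(\nu)=\sum_{i<j}\frac{Z_iZ_j}{|X_i-X_j|}\,.$$

A main argument in favour of \eqref{defF} is its behaviour when a bond is broken. Chen, Friesecke and Mendl \cite{cfm14} proved that the energy of $\mathrm H_2$ tends to the correct value $-1$ when the distance $R$ between the protons diverges; see \cite{vwmg15} for numerical dissociation curves. Bouchitt\'e, Buttazzo, Champion and De Pascale \cite{bbcd18} computed the $\Gamma$-limit of the bosonic model for two electrons and arbitrary nuclei. They suggested that the transport cost may describe dissociation correctly, and asked how the electrons are shared among the fragments in general. The relaxation of $C$ and further $\Gamma$-limits are studied in \cite{bbcd21,bbcd25,dln25}.

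For the Schr\"odinger operator, dissociation has three basic features. Every neutral molecule is bound \cite{lt86}. Neutral atoms with non-degenerate ground states attract like $R^{-6}$ \cite{ms80,as17}. Finally, the limit energy is a sum of energies of fragments with integer numbers of electrons \cite{ms80,pplb82}. Our purpose is to decide which of these features survive in the SCE model. We show that the first one does and that the other two do not. We write $E_\infty$ for the limit of the energy when the fragments are separated.
\begin{itemize}
\item {\it Binding.} For any splitting of any neutral molecule, the fragments can be placed at distances of order $R$ so that
$$E\le E_\infty-\frac{1}{\kappa R^3}\qquad\text{for some $\kappa>0$ and all large $R$}$$
(Theorem \ref{attraction}). Hence every neutral molecule has an equilibrium geometry (Theorem \ref{molecules}), and no neutral diatomic molecule obeys London's law. These results hold for all $N$, $M$ and $q$, with no further assumption. The same mechanism gives every neutral molecule a positive electron affinity (Proposition \ref{affinity}).
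\item {\it The long-range law.} If no configuration with charged fragments is optimal for the dual problem, then
$$E=E_\infty-\frac{C_3}{R^3}+o(R^{-3}),$$
where $C_3$ is the value of a transport problem between the random dipoles of the fragments (Theorem \ref{dipolar}). The condition holds for any collection of hydrogen and helium atoms, and $C_3=4$ for $\mathrm H_2$ (Theorem \ref{hhe}). We do not verify it for heavier atoms.
\item {\it Charge transfer.} Definite electron numbers can be optimal only if no fragment has an occupied Kohn--Sham level above a vacant level of another one (Theorem \ref{aufbau}). Thus the repulsion creates no barrier against the transfer of a small amount of charge. This gives the wrong limit for $\mathrm{LiH}^+$ and for a neutral system of three protons; in the latter case the fragments attract like $R^{-1}$ (Examples \ref{exlih} and \ref{exh3}).
\end{itemize}

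The closest earlier work on the second point is by Gerolin, Petrache and Vargas-Jim\'enez \cite{gpv24}. They freeze the densities of two molecules, prescribe the number of electrons on each, and expand $C$ in the inverse distance, which leads to a transport problem with an intermolecular cost. Here the densities and the electron numbers are both free, and the main difficulty is that a fluctuation of charge gains an energy $R^{-1}$, much larger than the term to be computed. Concerning the third point, Mirtschink, Seidl and Gori-Giorgi \cite{msg13} observed in model systems that the steps of the SCE chemical potential are smoothed at finite coupling. Among our tools, Lemma \ref{refill} adapts the argument of Zhislin \cite{zh60}, and Lemma \ref{far} is a variant, for almost optimal configurations and several fragments, of Lelotte's results \cite{lel22} on electrons sent to infinity. The deduction of binding from long-range attraction follows \cite{lt86,cl92}.

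The paper is organized as follows. Section \ref{sstates} introduces the limit problem and proves that its minimizers exist and decay exponentially. Section \ref{sdual} constructs the Kantorovich potential, which is used in Section \ref{sdivision} to study the division of the electrons. Section \ref{sattr} contains the attraction and binding theorems. In Section \ref{slaw} we prove the $R^{-3}$ law, treat hydrogen and helium, and list the questions left open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introductory results on dissociated systems}\label{sstates}

A {\it dissociated system} is a family $\bn=(\nu_1,\dots,\nu_K)$ of $K\ge1$ nuclear measures, called fragments. We denote their charges by $z_k=\int d\nu_k$ and set $Z=\sum_kz_k$. The case $K=1$ is an ordinary molecule. Throughout, $\kappa$ is a positive constant which may change from line to line.

The electrons move in the disjoint union $\O$ of $K$ copies $\O_1,\dots,\O_K$ of $\R^3$, and $|x|$ is the norm of $x$ in its own copy. Let $\Ob=\O\cup\{\omega\}$ be the one-point compactification; as in \cite{bbcd21}, the point $\omega$ collects the electrons lost at infinity. We set $w(x,y)=|x-y|^{-1}$ if $x,y$ belong to the same copy, and $w(x,y)=0$ in all other cases, including $x=\omega$ or $y=\omega$. The cost of a configuration $\xi=(x_1,\dots,x_N)\in\Ob^N$ is the lower semicontinuous function
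$$c(\xi)=\sum_{i<j}w(x_i,x_j).$$
Let $|\xi|$ be the largest norm of the points $x_i\ne\omega$ (zero if there are none), and $n_k(\xi)$ the number of points in $\O_k$. The charge distribution, the net charge and the dipole of the $k$-th fragment are
$$\sigma_k(\xi)=\nu_k-\sum_{x_i\in\O_k}\delta_{x_i},\qquad Q_k=z_k-n_k,\qquad d_k=\int y\,d\sigma_k(y).$$
A configuration is {\it neutral} if all the $Q_k$ vanish and {\it charged} otherwise. Finally $h=-\frac12\Delta-V$ acts on $L^2(\O)$, where $V=V_{\nu_k}$ on $\O_k$.

\begin{defi}
A state is a pair $(\gamma,P)$, where $0\le\gamma\le q$ is an operator on $L^2(\O)$ with finite kinetic energy, $P$ is a probability on $\Ob^N$, and $\rho:=\rho_\gamma$ is the restriction of $\sum_i\pi_i^\#P$ to $\O$. Its energy, its lost mass and its tail are
$$\E(\gamma,P)=\Tr(h\gamma)+\int c\,dP,\qquad m_\omega=N-\Tr\gamma,\qquad m(r)=\int_{|x|>r}\rho\,dx.$$
The state is complete if $m_\omega=0$. We denote by $e_N(\bn)$ the infimum of $\E$ over complete states, and call ground states the complete states which attain it.
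\end{defi}

For $K=1$ we have $E(\nu)=e_N(\nu)+I(\nu)$. In general we set
$$E_\infty(\bn)=e_N(\bn)+\sum_kI(\nu_k),$$
and we shall see in Section \ref{sattr} that this is the dissociation limit.

Let $(\gamma_k,P_k)$ be complete states of the single fragments with $n_k$ electrons, $\sum_kn_k=N$. For {\it any} coupling $P$ of the $P_k$, the pair $(\bigoplus_k\gamma_k,P)$ is a complete state whose energy is the sum of their energies. Therefore
\be\label{subadd}
e_N(\bn)\le\sum_ke_{n_k}(\nu_k).
\ee
Conversely, if in a ground state the number $n_k(\xi)$ is almost surely constant, then the electrons in $\O_k$, together with the corresponding diagonal block of $\gamma$, form a ground state of $\nu_k$. Otherwise we could replace them by an independent state of lower energy.

We shall use some standard facts. One has $h\ge-Z^2/2$. By Hardy's inequality the kinetic energy is bounded on the convex set
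$$\KK=\{0\le\gamma\le q\ :\ \Tr\gamma\le N,\ \Tr(h\gamma)\le0\},$$
which is compact and metrizable for the weak operator topology. On $\KK$ the densities are bounded in $L^1\cap L^3$, the map $\gamma\mapsto\rho_\gamma\in L^1_{loc}$ is continuous, and $\Tr(h\gamma)$ is lower semicontinuous. Thus any sequence of states with non-positive energies has a subsequence converging to a state, and $\E$ is lower semicontinuous along it.

The next lemma brings a lost electron back without violating the Pauli principle.

\begin{lemm}\label{insert}
Let $(\gamma,P)$ be a state, let $P_0\le P$ be a non-negative measure of mass $t\le1/2$ concentrated on $\{x_i=\omega\}$, and let $S\subset C_c^\infty(\O_k)$ be a linear space of dimension $2N$. There is a normalized $\phi\in S$ with the following property. If we add $t|\phi\rangle\langle\phi|$ to $\gamma$ and, in the part $P_0$ of $P$, replace $x_i$ by an independent point of law $|\phi|^2$, we obtain a state. The energy changes by
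\be\label{change}
\int\bigg(\frac12\int|\nabla\phi|^2\,dy-\int V_{\sigma_k(\xi)}|\phi|^2\,dy\bigg)dP_0(\xi).
\ee
\end{lemm}

\begin{proof}
Fewer than $2N$ eigenvalues of $\gamma$ exceed $1/2$. Choose $\phi$ orthogonal to the corresponding eigenvectors. On their orthogonal complement $\gamma+t|\phi\rangle\langle\phi|\le1\le q$, and on their span nothing changes. Both densities increase by $t|\phi|^2$, and \eqref{change} is immediate.
\end{proof}

{\it From now on we assume $N<Z+1$}, except in Proposition \ref{affinity}.

\begin{lemm}\label{refill}
There are $\mu,r_0>0$ such that every state can be made complete by moving its lost electrons to $\{|x|\le r_0\}$, leaving the other electrons in place, with a decrease of the energy of at least $\mu\,m_\omega$.
\end{lemm}

\begin{proof}
Let $s=(Z-N+1)/K>0$. If an electron of $\xi$ is at $\omega$, then $\sum_kQ_k\ge Z-N+1$, so $Q_k\ge s$ for some $k$. Fix a $2N$-dimensional space of smooth radial functions supported in $\{1<|x|<2\}$, and let $S$ be its dilation by a factor $L$ so large that all nuclei lie in $B_L$. For normalized $\phi\in S$ and $Q_k\ge s$, Newton's theorem gives
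$$\int V_{\sigma_k}|\phi|^2\,dy\ge Q_k\int\frac{|\phi|^2}{|y|}\,dy\ge\frac{s}{2L}\,.$$
The integrand in \eqref{change} is then at most $\kappa L^{-2}-s/(2L)$, which is a negative number $-\mu$ if $L$ is large. For $i=1,\dots,N$ in turn, split the restriction of $P$ to $\{x_i=\omega\}$ according to the first $k$ with $Q_k\ge s$, divide each piece into two halves, and apply Lemma \ref{insert} to each half. The total mass moved is $m_\omega$.
\end{proof}

\begin{lemm}\label{cut}
For $r$ large enough, every state $(\gamma,P)$ can be turned into a complete state with $|\xi|\le r+1$ almost surely and with energy at most
\be\label{cuten}
\E(\gamma,P)-\frac\mu2\,m(r+1)+2\big(m(r)-m(r+1)\big).
\ee
The configurations in $\O^N$ with $|\xi|\le r$ are left unchanged.
\end{lemm}

\begin{proof}
Let $\alpha=\frac\pi2\min\{(|x|-r)_+,1\}$, $\chi=\cos\alpha$ and $\bar\chi=\sin\alpha$. Replace $\gamma$ by $\chi\gamma\chi$ and, independently for each $i$, send $x_i$ to $\omega$ with probability $\bar\chi^2(x_i)$. This gives a state, and the cost does not increase. The IMS formula reads
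$$\Tr(h\chi\gamma\chi)=\Tr(h\gamma)-\Tr(h\bar\chi\gamma\bar\chi)+\frac12\int|\nabla\alpha|^2\rho\,dx.$$
Take $r\ge r_0$ such that $V\le\mu/2$ for $|x|\ge r$. The energy then increases by at most $\frac\mu2\int\bar\chi^2\rho+2(m(r)-m(r+1))$. The new lost mass is at least $\int\bar\chi^2\rho\ge m(r+1)$, and we conclude by Lemma \ref{refill}.
\end{proof}

\begin{prop}\label{decay}
Ground states exist. Moreover, there are $\kappa,p>0$ such that for every state the excess $\eta=\E(\gamma,P)-e_N(\bn)$ satisfies
\be\label{tails}
0\le m_\omega\le\kappa\eta,\qquad m(r)\le\kappa\,(e^{-pr}+\eta)\quad\forall r\ge0.
\ee
\end{prop}

\begin{proof}
Lemma \ref{refill} gives $\mu\,m_\omega\le\eta$. Applied to the empty state it gives $e_N(\bn)<0$. A minimizing sequence therefore has a limit with $\eta\le0$, and this limit is a ground state. Since \eqref{cuten} is at least $e_N(\bn)$, for large $r$ we have
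$$m(r+1)-\frac{2\eta}\mu\le\frac{4}{4+\mu}\Big(m(r)-\frac{2\eta}\mu\Big),$$
and the bound on $m$ follows by iteration.
\end{proof}

\begin{rema}
For $q\ge N$, a dilation and a change of normalization turn \eqref{defF} into the functional $F_\eps$ of \cite{bbcd18} with its physical coupling $b=1/N$. Proposition \ref{decay} thus shows that $F_\eps$ has a minimizer of full mass whenever $N<Z+1$. Note also that $e_N(\bn)$ depends continuously on the positions of the nuclei, because a small displacement changes $V$ by a function which is small in $L^2$.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Duality and basic properties of the potential}\label{sdual}

For a bounded Borel function $v\ge0$ on $\O$, extended by $v(\omega)=0$, we set
$$\lambda(v)=\inf\big\{\Tr((h+v)\gamma)\ :\ 0\le\gamma\le q,\ \Tr\gamma\le N\big\},\qquad\ell(v)=\sup_{\xi\in\Ob^N}\Big(\sum_iv(x_i)-c(\xi)\Big),$$
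$$J(v)=\lambda(v)-\ell(v),\qquad H(\xi)=c(\xi)-\sum_iv(x_i)+\ell(v)\ge0.$$
Every state satisfies
\be\label{split}
\E(\gamma,P)-J(v)=\big[\Tr((h+v)\gamma)-\lambda(v)\big]+\int H\,dP,
\ee
and both terms on the right are non-negative. In particular $J(v)\le e_N(\bn)$.

\begin{defi}
A potential of the system is a Lipschitz function $v\ge0$ on $\O$ which vanishes at infinity and satisfies $J(v)=e_N(\bn)$.
\end{defi}

The essential requirement is that $v$ has the same limit at infinity in all the copies $\O_k$. For a prescribed density on $\R^3$, Lipschitz Kantorovich potentials are constructed in \cite{bcd18}.

\begin{prop}\label{existpot}
Every dissociated system has a potential.
\end{prop}

\begin{proof}
We first show that $\sup J=e_N(\bn)$. For $\gamma\in\KK$, a probability $P$ on $\Ob^N$ and $0\le v\in C_c(\O)$, let
$$\mathcal L=\Tr((h+v)\gamma)+\int\Big(c-\sum_iv(x_i)\Big)dP.$$
This function is affine in $v$, and affine and lower semicontinuous in $(\gamma,P)$, which ranges over a compact convex set. By the minimax theorem \cite{fan53}, $\min\sup\mathcal L=\sup\min\mathcal L$; to deal with infinite values, apply it to $\min\{c,j\}$ and let $j\to\infty$ by compactness. The minimum over $(\gamma,P)$ is $J(v)$. The supremum over $v$ is finite only if $\rho_\gamma\le\rho_P:=\sum_i\pi_i^\#P$ on $\O$, and then equals $\Tr(h\gamma)+\int c\,dP$. In that case, keeping each electron with probability $d\rho_\gamma/d\rho_P$ produces a state and does not increase the cost. Hence $\min\sup\mathcal L=e_N(\bn)$.

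Next we regularize a given $v$. Let $\ell=\ell(v)$. By Zorn's lemma there is a maximal function $u\ge v$ among those with $u(\omega)=0$ and $\sum_iu(x_i)\le c(\xi)+\ell$ on $\Ob^N$. For $\zeta=(y_2,\dots,y_N)\in\Ob^{N-1}$ put $G(\zeta)=c(\omega,\zeta)-\sum_iu(y_i)+\ell\ge0$. Then
\be\label{ctransf}
u(x)=\inf_\zeta\Big\{G(\zeta)+\sum_iw(x,y_i)\Big\}\qquad\forall x\in\O.
\ee
Indeed $u(x)$ is at most the infimum. If it were smaller we could increase $u$ at the single point $x$, since configurations containing $x$ twice have infinite cost.

Taking $\zeta=(\omega,\dots,\omega)$ gives $u\le\ell$. So an almost optimal $\zeta$ in \eqref{ctransf} has $w(x,y_i)\le\ell+1$ for all $i$. It follows that $u$ is Lipschitz, with a constant depending only on $N$ and on an upper bound for $\ell$. By \eqref{ctransf} again, $u\ge u_\infty:=\inf G\ge0$ and $u$ tends to $u_\infty$ at infinity. Let $\tilde v=u-u_\infty$ on $\O$. On $\O^N$ we have $\sum_i\tilde v(x_i)-c\le\ell-Nu_\infty$, and this extends to $\Ob^N$ by sending points to infinity one at a time. Also $\lambda(\tilde v)\ge\lambda(v)-Nu_\infty$. Thus $J(\tilde v)\ge J(v)$.

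Along a maximizing sequence $\ell(v_j)$ is bounded, since $\lambda\le0$. The functions $\tilde v_j$ are then equibounded and equi-Lipschitz, and a subsequence converges pointwise to some $v$. As $J$ is upper semicontinuous under bounded pointwise convergence, $v$ is a maximizer, and $\tilde v$ is a potential.
\end{proof}

\begin{prop}\label{optimality}
Let $v$ be a potential and $(\gamma,P)$ a ground state.
\begin{enumerate}[label=(\roman*)]
\item $H=0$ $P$-almost surely, and for some $\eps_F\le0$
\be\label{fermi}
q\,{\bf1}_{(-\infty,\eps_F)}(h+v)\le\gamma\le q\,{\bf1}_{(-\infty,\eps_F]}(h+v).
\ee
\item If $\int_{\O_k}\rho\,dx>0$, then $\rho>0$ almost everywhere on $\O_k$.
\item If $n_k(\xi)=n$ almost surely, with $1\le n<z_k+1$, then $v$ coincides on $\O_k$ with any potential of the single fragment $\nu_k$ with $n$ electrons. In particular the potential is unique when $K=1$.
\end{enumerate}
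\end{prop}

\begin{proof}
Both terms on the right of \eqref{split} vanish. The essential spectrum of $h+v$ is $[0,\infty)$, so \eqref{fermi} is the usual description of the minimizers for $\lambda(v)$.

By \eqref{fermi}, $\rho$ is a positive combination of squared moduli of eigenfunctions of $h+v$. A solution of $|\Delta\phi|\le f|\phi|$ on a connected open set, with $f$ locally bounded, which vanishes on a set of positive measure is identically zero (see \cite{dfg92}). Applying this in $\O_k$ minus the nuclei gives (ii).

Let $v_k$ be a potential as in (iii). The electrons in $\O_k$ form a ground state of $\nu_k$, so almost every configuration minimizes both $H$ and the analogous function built from $v_k$. Since $v$ and $v_k$ are differentiable almost everywhere, we get almost surely
$$\nabla v(x_i)=\nabla_{x_i}c(\xi)=\nabla v_k(x_i)\qquad\text{for all }x_i\in\O_k.$$
By (ii), $v-v_k$ is constant on $\O_k$, and it vanishes at infinity.
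\end{proof}

We shall repeatedly use the identity
\be\label{addone}
H(x,\zeta)=H(\omega,\zeta)+\sum_iw(x,y_i)-v(x),\qquad x\in\O,\quad\zeta=(y_2,\dots,y_N).
\ee

\begin{lemm}\label{far}
Let $v$ be a potential, and let $\xi^j\in\O^N$ have exactly $n\ge1$ points in $\O_k$. Let $r_j$ be the largest norm of these $n$ points, and assume that $r_j\to\infty$ and $r_jH(\xi^j)\to0$. Then the other $n-1$ points remain bounded, and
$$n-1=\limsup_{x\in\O_k,\ |x|\to\infty}|x|\,v(x).$$
\end{lemm}

\begin{proof}
Call $A$ the $\limsup$, and label the points so that $x_1^j\in\O_k$ and $|x_1^j|=r_j$. Consider any subsequence converging in $\Ob^N$, with limit $(\omega,\zeta)$, and let $s\le n-1$ be the number of points of $\zeta$ in $\O_k$. By lower semicontinuity $H(\omega,\zeta)=0$. Then \eqref{addone} gives $v(x)\le\sum_iw(x,y_i)$, so that $A\le s$. On the other hand \eqref{addone} also gives
$$v(x_1^j)\ge\sum_{i\ge2}w(x_1^j,x_i^j)-H(\xi^j).$$
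Each of the $s$ convergent points of $\O_k$ contributes $(1+o(1))/r_j$ to the sum, and each of the remaining $n-1-s$ contributes at least $1/(2r_j)$. Hence $A\ge s+\frac12(n-1-s)$, which forces $A=s=n-1$.
\end{proof}

It follows that the dipole of a molecule is never determined, whatever its symmetries.

\begin{prop}\label{dipole}
Let $K=1$ and let $(\gamma,P)$ be a ground state. There is $b>0$ such that $P(|d_1-y|\le b)>0$ for every $y\in\R^3$. In particular the law of $d_1$ is not concentrated on a plane.
\end{prop}

\begin{proof}
By Lemma \ref{far} there is $r_1$ such that no $\xi\in\O^N$ with $H(\xi)=0$ has two points outside $B_{r_1}$. Let $|y|>r_1+1$. By Proposition \ref{optimality}, with positive probability one electron lies in $B(-y,1)$, and then the others lie in $B_{r_1}$. On this event $|d_1-y|$ is bounded by a constant independent of $y$. Enlarging this constant covers the remaining $y$.
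\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The division of the electrons}\label{sdivision}

Consider a single fragment $\nu$ of charge $z$ with $n$ electrons, $1\le n<z+1$, and let $v$ be its potential. Its {\it Kohn--Sham levels} $\eps_1\le\eps_2\le\dots\le0$ are the min-max values of $-\frac12\Delta-V_\nu+v$. The highest occupied level and the lowest level with a vacancy are
$$\eps^-(\nu,n)=\eps_{\lceil n/q\rceil},\qquad\eps^+(\nu,n)=\eps_{\lfloor n/q\rfloor+1}.$$
They coincide when $q$ does not divide $n$. For $n=1$ one has $v=0$.

\begin{theo}\label{aufbau}
Let $n_1,\dots,n_K$ be integers with $1\le n_k<z_k+1$ and $\sum_kn_k=N$. If
$$\eps^-(\nu_k,n_k)>\eps^+(\nu_l,n_l)\qquad\text{for some }k,l,$$
then $e_N(\bn)<\sum_ke_{n_k}(\nu_k)$. In particular, no ground state has $n_k(\xi)=n_k$ almost surely for all $k$.
\end{theo}

\begin{proof}
Suppose that equality holds in \eqref{subadd}. A product of ground states $(\gamma_k,P_k)$ of the fragments is then a ground state of $\bn$. Let $v$ be a potential of $\bn$. By Proposition \ref{optimality}(iii), $h+v$ is the direct sum of the Kohn--Sham operators $h_k+v_k$ of the fragments. Taking the trace of \eqref{fermi} on $\O_k$ we find
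$$q\,\Tr{\bf1}_{(-\infty,\eps_F)}(h_k+v_k)\le n_k\le q\,\Tr{\bf1}_{(-\infty,\eps_F]}(h_k+v_k).$$
This means that $\eps^-(\nu_k,n_k)\le\eps_F\le\eps^+(\nu_k,n_k)$ for every $k$, against the assumption.
\end{proof}

\begin{rema}
In the exact theory, moving an electron costs the ionization energy of the donor minus the affinity of the acceptor, and this keeps the charges integer \cite{pplb82}. In the SCE model the density is positive everywhere, and a small amount of charge can pass from one tail to another at negligible transport cost. For example, take $q\ge2$, two electrons and two nuclei with $Z_1>Z_2$. For one electron on each, $\eps^\pm=-Z_k^2/2$, so this distribution is never optimal. It was shown in \cite{bbcd18} that putting both electrons on the first nucleus is not optimal either when $Z_2$ is close to $Z_1$. The limit charges are then strictly fractional.
\end{rema}

\begin{rema}\label{odd}
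Let $q=2$. Two atoms with odd $Z_1,Z_2$ can dissociate into neutral atoms only if their highest occupied levels are exactly equal. For LiH this would require the level of lithium to be $-1/2$, whereas its physical ionization energy is about $0.198$. We have not proved that the SCE level differs from $-1/2$. Examples \ref{exlih} and \ref{exh3} below need no such information.
\end{rema}

\begin{lemm}\label{twoel}
Let $v$ be the potential of $z\delta_0$ with two electrons, $z>1$. Then $v(x)\le1/|x|$. Moreover, for any number $n$ of points,
\be\label{allnumbers}
\sum_{1\le i<j\le n}\frac1{|x_i-x_j|}-\sum_{i=1}^nv(x_i)+\ell(v)\ge0,
\ee
with strict inequality if $n\ge3$.
\end{lemm}

\begin{proof}
By Proposition \ref{optimality} there are zeros $(x^j,y^j)$ of $H$ with $|x^j|\to\infty$. By Lemma \ref{far} we may assume $y^j\to y\in\R^3$. Then $H(\omega,y)=0$, and \eqref{addone} gives $v(x)\le1/|x-y|$. Being unique, $v$ is radial. Taking $x$ in the direction opposite to $y$ yields $v(x)\le1/|x|$.

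For $n\le2$, \eqref{allnumbers} is the inequality $H\ge0$. Let $n\ge3$, let the points be distinct, and let $x_n$ have the largest norm. Then $|x_n-x_i|\le2|x_n|$, with equality for at most one $i$. Hence $\sum_{i<n}|x_n-x_i|^{-1}>|x_n|^{-1}\ge v(x_n)$, and removing $x_n$ strictly decreases the left-hand side of \eqref{allnumbers}.
\end{proof}

\begin{exam}[The ion $\mathrm{LiH}^+$]\label{exlih}
Let $q=2$, $N=3$ and $\bn=(3\delta_0,\delta_0)$. The physical dissociation products are $\mathrm{Li}^+$ and $\mathrm H$. By Lemma \ref{twoel}, the Kohn--Sham operator of $\mathrm{Li}^+$ satisfies
$$-\tfrac12\Delta-\frac3{|x|}+v\le-\tfrac12\Delta-\frac2{|x|}\,,$$
and the inequality between the potentials is strict near the origin because $v$ is bounded. Testing on the span of the $1s$ and $2s$ eigenfunctions of the right-hand side, whose eigenvalues are $-2$ and $-1/2$, we get $\eps^+(3\delta_0,2)<-1/2=\eps^-(\delta_0,1)$. Theorem \ref{aufbau} gives
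$$e_3(\bn)<e_2(3\delta_0)+e_1(\delta_0).$$
In fact every ground state leaves a mass $t<1$ on the hydrogen atom. Indeed, use \eqref{split} with the function equal to $v$ on $\O_1$ and to $0$ on $\O_2$. By \eqref{allnumbers}, $\E\ge(3-t)\eps_1-t/2-\ell(v)$, where $\eps_1<-1/2$ is the first level of $\mathrm{Li}^+$. For $t\ge1$ this is at least $2\eps_1-\ell(v)-1/2=e_2(3\delta_0)+e_1(\delta_0)$.
\end{exam}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Attraction and binding for arbitrary $N$ and $M$}\label{sattr}

Let $K\ge2$. Given centres $a=(a_1,\dots,a_K)$, let $\nu^a=\sum_k\nu_k(\cdot-a_k)$ be the molecule obtained by placing the $k$-th fragment at $a_k$. Put $L=\frac18\min_{k\ne l}|a_k-a_l|$. We assume that $L\ge1$ and that each $\nu_k$ is supported in $B_{L/2}$. The interaction between the fragments is
$$W_a(\xi)=\sum_{k<l}\iint\frac{d\sigma_k(y)\,d\sigma_l(y')}{|a_k-a_l+y-y'|}\,,$$
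and $|W_a(\xi)|\le\kappa/L$ when $|\xi|\le2L$.

\begin{lemm}[Localization]\label{localize}
\begin{enumerate}[label=(\roman*)]
\item Every complete state of $\bn$ with $|\xi|\le2L$ almost surely, and with excess $\eta$, satisfies
$$E(\nu^a)-E_\infty(\bn)\le\eta+\int W_a\,dP.$$
\item There is a state of $\bn$ with $|\xi|\le2L$ almost surely such that
$$E(\nu^a)-E_\infty(\bn)\ge\eta+\int W_a\,dP-\frac\kappa L\big(m_\omega+m(L)\big),$$
where $\kappa$ depends only on $N$ and $Z$.
\end{enumerate}
\end{lemm}

\begin{proof}
The translations $x\mapsto x+a_k$ embed $\{x\in\O:|x|\le2L\}$ into $\R^3$. They carry the state in (i) to a complete state of $\nu^a$, whose energy, including $I(\nu^a)$, is $\E+\sum_kI(\nu_k)+\int W_a\,dP$.

For (ii), let $(\hat\gamma,\hat P)$ be a ground state of $\nu^a$. Choose Lipschitz functions with $\sum_{k=0}^K\chi_k^2=1$ and $\sum_k|\nabla\chi_k|^2\le\kappa L^{-2}$, such that for $k\ge1$ the function $\chi_k$ equals $1$ on $B(a_k,L)$ and vanishes outside $B(a_k,2L)$. Let $\gamma$ be the direct sum of the operators $\chi_k\hat\gamma\chi_k$, $k\ge1$, each translated by $-a_k$. Define $P$ by sending independently each electron $x$ to $x-a_k\in\O_k$ with probability $\chi_k^2(x)$, and to $\omega$ with probability $\chi_0^2(x)$. This is a state of $\bn$, and the mass of $\rho_{\hat\gamma}$ outside $\bigcup_kB(a_k,L)$ equals $m_\omega+m(L)$.

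We now use the IMS formula. Its error is at most $\kappa L^{-2}(m_\omega+m(L))$. The one-body energy of $\chi_0\hat\gamma\chi_0$ is at least $-2Zm_\omega/L$, and the repulsion involving the electrons sent to $\omega$ is non-negative. The remaining terms add up to $\E+\sum_kI(\nu_k)+\int W_a\,dP$.
\end{proof}

In particular
\be\label{lower1}
E(\nu^a)\ge E_\infty(\bn)-\kappa/L,
\ee
with $\kappa$ depending only on $N$ and $Z$. Combining (i) with Lemma \ref{cut}, we see that $E(\nu^a)\to E_\infty(\bn)$ as $L\to\infty$.

We now take $a=RY$, where $Y_1,\dots,Y_K$ are fixed distinct points and $R\to\infty$. For a unit vector $\theta$ let $A_\theta={\rm Id}-3\,\theta\otimes\theta$, and set
$$D_Y(\xi)=\sum_{k<l}\frac{d_k\cdot A_{\theta_{kl}}d_l}{|Y_k-Y_l|^3}\,,\qquad\theta_{kl}=\frac{Y_k-Y_l}{|Y_k-Y_l|}\,.$$
Uniformly for $|\xi|\le\log^2R$, Taylor's formula gives
\begin{align}
W_{RY}(\xi)&=\frac1R\sum_{k<l}\frac{Q_kQ_l}{|Y_k-Y_l|}+O(R^{-2}\log^2R),\label{mono}\\
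W_{RY}(\xi)&=\frac{D_Y(\xi)}{R^3}+O(R^{-4}\log^6R)\qquad\text{if $\xi$ is neutral}.\label{dip}
\end{align}

\begin{lemm}\label{upper}
For every ground state $(\gamma,P)$ of $\bn$,
$$E(\nu^{RY})\le E_\infty(\bn)+\frac1R\sum_{k<l}\frac{\int Q_kQ_l\,dP}{|Y_k-Y_l|}+o(R^{-1}).$$
If $\xi$ is almost surely neutral, then
$$E(\nu^{RY})\le E_\infty(\bn)+\frac1{R^3}\int D_Y\,dP+o(R^{-3}).$$
\end{lemm}

\begin{proof}
Apply Lemma \ref{cut} with $r=\log^2R$. By \eqref{tails}, $m(r)$ decays faster than any power of $R$. The new state has excess at most $2m(r)$, and its plan is ${\bf1}_{\{|\xi|\le r\}}P$ plus a measure of mass at most $m(r)$. Insert it in Lemma \ref{localize}(i) and use \eqref{mono} or \eqref{dip}. The function $D_Y$ is $P$-integrable by \eqref{tails}.
\end{proof}

The next lemma is the source of the $R^{-3}$ attraction. Two fragments can be correlated at no cost, and Proposition \ref{dipole} ensures that there is always something to correlate.

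\begin{lemm}\label{couple}
Let $P_1,P_2$ be the plans of ground states of two fragments, with mean dipoles $\bar d_1,\bar d_2$. For every unit vector $\theta$ there is a coupling $P$ of $P_1$ and $P_2$ such that
$$\int d_1\cdot A_\theta d_2\,dP<\bar d_1\cdot A_\theta\bar d_2.$$
\end{lemm}

\begin{proof}
For events $S_k$ let $f_k={\bf1}_{S_k}-P_k(S_k)$ and $u_k=\int_{S_k}(d_k-\bar d_k)\,dP_k$. The measure $P=(1-f_1f_2)\,P_1\otimes P_2$ is a coupling, and
$$\int d_1\cdot A_\theta d_2\,dP=\bar d_1\cdot A_\theta\bar d_2-u_1\cdot A_\theta u_2.$$
By Proposition \ref{dipole}, $d_2$ is not constant, so we can choose $S_2$ with $u_2\ne0$. Since $A_\theta$ is invertible, the same proposition shows that the centred variable $g=(d_1-\bar d_1)\cdot A_\theta u_2$ is not almost surely zero. For $S_1=\{g>0\}$ we get $u_1\cdot A_\theta u_2=\int g_+\,dP_1>0$.
\end{proof}

\begin{theo}\label{attraction}
Let $N=Z$ and $K\ge2$. There are distinct points $Y_1,\dots,Y_K$ and $\kappa>0$ such that
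$$E(\nu^{RY})\le E_\infty(\bn)-\frac1{\kappa R^3}\qquad\text{for all large }R.$$
If some ground state gives positive probability to charged configurations, the same holds with $R$ in place of $R^3$.
\end{theo}

\begin{proof}
Let $(\gamma,P)$ be a ground state, and assume first that $\xi$ is charged with positive probability. Since $\sum_kQ_k=0$ almost surely,
$$\sum_{k<l}\int Q_kQ_l\,dP=-\frac12\sum_k\int Q_k^2\,dP<0.$$
So one term on the left is negative, say the one with $(k,l)=(1,2)$. Take $|Y_1-Y_2|=1$ and all the other distances large, and apply the first part of Lemma \ref{upper}.

Assume now that $\xi$ is almost surely neutral. The $z_k$ are then positive integers, the fragments are in ground states $(\gamma_k,P_k)$ with $z_k$ electrons, and any coupling of the $P_k$ gives a ground state of $\bn$. The average of $A_\theta$ over the sphere is zero, so there is $\theta$ with $\bar d_1\cdot A_\theta\bar d_2\le0$. Couple $P_1$ and $P_2$ by Lemma \ref{couple}, and take the other fragments independent. If $Y_1-Y_2=\theta$ and all the other distances are large, then $\int D_Y\,dP<0$. The second part of Lemma \ref{upper} concludes the proof.
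\end{proof}

\begin{rema}\label{diatomic}
For two atoms the energy $E(R)$ depends only on the distance $R$. Hence every neutral diatomic molecule satisfies
$$\frac1{\kappa R^3}\le E_\infty-E(R)\le\frac\kappa R\qquad\text{for large }R.$$
For any two fragments with $N=Z$, the order is exactly $R^{-1}$ as soon as some ground state is not almost surely neutral.
\end{rema}

\begin{theo}\label{molecules}
Let $M\ge2$ and $Z_1,\dots,Z_M>0$ with $\sum_iZ_i=N$. The function $X\mapsto E\big(\sum_iZ_i\delta_{X_i}\big)$ attains its minimum over the families of distinct points, and
$$\min_XE<\liminf_{\diam X\to\infty}E.$$
\end{theo}

\begin{proof}
Let $X^j$ be a minimizing sequence. Since $e_N\ge-NZ^2/2$, the nuclear repulsion is bounded, so the distances between nuclei are bounded from below. Up to a subsequence, each difference $X_i^j-X_{i'}^j$ converges or tends to infinity. This splits the nuclei into $K$ clusters. After translation the clusters converge to fragments $\nu_1,\dots,\nu_K$, while their mutual distances diverge.

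If $K\ge2$, then \eqref{lower1} and the continuity of $E_\infty$ in the nuclear positions give $\inf E\ge E_\infty(\bn)$. This contradicts Theorem \ref{attraction}. So $K=1$, and the limit is a minimizer. The argument shows that every minimizing sequence has bounded diameter, which is the strict inequality.
\end{proof}

The fluctuating dipole also attracts an additional electron. For the Schr\"odinger operator the next statement is false, since helium does not bind a third electron \cite{lia26}.

\begin{prop}\label{affinity}
If $\nu$ is a molecule with integer total charge $Z$, then $e_{Z+1}(\nu)<e_Z(\nu)$.
\end{prop}

\begin{proof}
Take a ground state with $Z$ electrons and add one electron at $\omega$. Fix a unit vector $\theta$ and a space $S\subset C_c^\infty(B(\theta,1/2))$ of dimension $2Z+2$. Let $\Lambda$ be the maximum of $\frac12\int|\nabla\phi|^2$ over normalized $\phi\in S$. Apply Proposition \ref{dipole} to a large multiple of $\theta$. We obtain an event of positive probability on which
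$$\frac{d_1\cdot y}{|y|^3}\ge\Lambda+1\qquad\forall y\in B(\theta,1/2),$$
and we may assume that $|\xi|$ is bounded there. On this event, by neutrality, $V_{\sigma_1}(Ly)=L^{-2}d_1\cdot y/|y|^3+O(L^{-3})$. Let $P_0$ be half the restriction of $P$ to the event, and use Lemma \ref{insert} with $S$ dilated by $L$. The integrand in \eqref{change} is at most $-L^{-2}+O(L^{-3})$, so for large $L$ we get a state with energy below $e_Z(\nu)$. The proof of Lemma \ref{refill}, now with $s=0$, makes this state complete at an arbitrarily small cost.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dipolar law}\label{slaw}

In this section $N=Z$ and $K\ge2$. By Theorem \ref{attraction}, an exact $R^{-3}$ law for all $Y$ requires neutral ground states. We assume slightly more:
\begin{enumerate}[label=(N)]
\item\label{N} the system has a potential $v$ such that every $\xi\in\O^N$ with $H(\xi)=0$ is neutral.
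\end{enumerate}
This plays the role of the neutrality assumption made in \cite{as17} for the Schr\"odinger operator. Under \ref{N} the ground states of $\bn$ are neutral. Their plans are therefore, up to the labelling of the electrons, the couplings of ground state plans $P_k$ of the neutral fragments, and $E_\infty(\bn)=\sum_kE(\nu_k)$.

\subsection{The general result}

Condition \ref{N} gives no uniform gap between neutral and charged configurations, since an electron can be moved from one tail to another at small cost. It gives a gap which is inversely proportional to the size of the configuration, and this will be enough.

\begin{lemm}\label{gap}
Under \ref{N} there is $\kappa>0$ such that
$$H(\xi)\ge\frac1{\kappa\,(1+|\xi|)}\qquad\text{for every charged }\xi\in\O^N.$$
\end{lemm}

\begin{proof}
By Proposition \ref{optimality}, there are neutral zeros of $H$ with a point arbitrarily far in any given $\O_k$. Lemma \ref{far} then gives
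\be\label{asym}
\limsup_{x\in\O_k,\ |x|\to\infty}|x|\,v(x)=z_k-1\qquad\forall k.
\ee
Suppose that $\xi^j\in\O^N$ are charged and $(1+|\xi^j|)H(\xi^j)\to0$. We may assume that the numbers $n_k(\xi^j)$ do not depend on $j$.

Fix a neutral zero $\xi^0$ of $H$. For all $k$ with $n_k=z_k$, exchange the points of $\xi^j$ and of $\xi^0$ lying in $\O_k$. This produces two configurations in $\O^N$ and preserves the sum of the values of $H$. As $H\ge0$, the modified $\xi^j$ has no larger value of $H$, and $1+|\xi^j|$ increases at most by a constant factor. So we may assume that the points in the neutral fragments do not depend on $j$.

If $|\xi^j|$ has a bounded subsequence, we obtain in the limit a charged zero of $H$ in $\O^N$, against \ref{N}. Otherwise, along a subsequence, the farthest point tends to infinity in some $\O_k$ with $n_k\ne z_k$. Lemma \ref{far} and \eqref{asym} give $n_k=z_k$, again a contradiction.
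\end{proof}

\begin{theo}\label{dipolar}
Assume \ref{N}. For all distinct $Y_1,\dots,Y_K$, as $R\to\infty$,
$$E(\nu^{RY})=\sum_kE(\nu_k)-\frac{C_3(Y)}{R^3}+o(R^{-3}),\qquad C_3(Y)=-\min_P\int D_Y\,dP,$$
where $P$ runs over all couplings of ground state plans of the neutral fragments. If the fragments are atoms, $\nu_k=z_k\delta_0$, then $C_3(Y)>0$.
\end{theo}

\begin{proof}
The upper bound, with the infimum in place of the minimum, is Lemma \ref{upper}. For the lower bound let $(\gamma_R,P_R)$ be the state given by Lemma \ref{localize}(ii), and let $\eta_R$ be its excess. Put $r=\log^2R$ and
$$G_R=\{\xi\in\O^N\ :\ \xi\text{ is neutral},\ |\xi|\le r\}.$$
By \eqref{split}, $\int H\,dP_R\le\eta_R$. A configuration outside $G_R$ has a lost electron, or an electron beyond $r$, or is a charged element of $\O^N$ with $|\xi|\le r$. Thus \eqref{tails} and Lemma \ref{gap} give
\be\label{bad}
P_R(G_R^c)\le m_\omega+m(r)+\kappa(1+r)\eta_R\le\kappa\,\eta_R\log^2R+O(R^{-4}).
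\ee
On $G_R^c$ we use $|W_{RY}|\le\kappa/R$, and on $G_R$ we use \eqref{dip}. The last term in Lemma \ref{localize}(ii) is controlled by \eqref{tails}. All the errors proportional to $\eta_R$ carry a factor $O(R^{-1}\log^2R)$, so for large $R$
\be\label{main}
E(\nu^{RY})-E_\infty(\bn)\ge\frac{\eta_R}2+\frac1{R^3}\int_{G_R}D_Y\,dP_R-O(R^{-4}\log^6R).
\ee
The left-hand side is at most $\kappa R^{-3}$ by the upper bound, and $|D_Y|\le\kappa(1+|\xi|)^2$. Hence $\eta_R=O(R^{-3}\log^4R)$.

Consequently any sequence $R\to\infty$ has a subsequence along which $(\gamma_R,P_R)$ converges to a ground state $(\gamma,P)$. By \eqref{bad}, the measures ${\bf1}_{G_R}P_R$ also converge to $P$. By \eqref{tails},
$$\int_{G_R}|\xi|^3\,dP_R\le\int_0^r3s^2m(s)\,ds\le\kappa(1+\eta_Rr^3)\le\kappa.$$
Since $D_Y$ is continuous on $\O^N$ and has quadratic growth, $\int_{G_R}D_Y\,dP_R\to\int D_Y\,dP$. Now \eqref{main} gives the lower bound. Comparing it with the upper bound, we see that every such limit $P$ attains the minimum.

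For an atom, the average of a ground state over all rotations is a ground state with zero mean dipole. Choose these states, couple the first two by Lemma \ref{couple} with $\theta=\theta_{12}$, and take the others independent. This gives $\int D_Y\,dP<0$.
\end{proof}

\subsection{The special case of hydrogen and helium}

\begin{theo}\label{hhe}
Condition \ref{N} holds for any number of hydrogen atoms and any $q$. For $q=2$ it holds for any collection of hydrogen and helium atoms. In particular the energy of $\mathrm H_2$ at distance $R$ is
\be\label{h2}
E(R)=-1-\frac4{R^3}+o(R^{-3}).
\ee
\end{theo}

\begin{proof}
Let $v_k$ be the potential of the $k$-th neutral atom, and $\lambda_k,\ell_k$ the corresponding values of $\lambda,\ell$. Define $v=v_k$ on $\O_k$. We show that $v$ is a potential of $\bn$.

For hydrogen $v_k=0$, $\ell_k=0$ and $\lambda_k=\eps_1=-1/2$. For helium with $q=2$ we have $\lambda_k=2\eps_1$. The bounds $0\le v_k\le1/|x|$ of Lemma \ref{twoel} allow a comparison with hydrogenic operators of charges $1$ and $2$, which gives $\eps_1\le-1/2\le\eps_2$. So the only levels of $h+v$ below $-1/2$ are first levels of helium atoms. If $0\le\gamma\le q$ and $\Tr\gamma\le N$, then
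$$\Tr((h+v)\gamma)\ge\Tr\big((h+v+\tfrac12)\gamma\big)-\frac N2\ge\sum_{\rm He}2\big(\eps_1+\tfrac12\big)-\frac N2=\sum_k\lambda_k.$$

Next, $c(\xi)-\sum_iv(x_i)+\sum_k\ell_k$ is a sum of one term for each atom. Each term is non-negative, and it is positive if $n_k(\xi)>z_k$. For hydrogen this is clear, and for helium it is \eqref{allnumbers}. Hence $\ell(v)\le\sum_k\ell_k$ and, by \eqref{subadd},
$$e_N(\bn)\ge J(v)\ge\sum_k(\lambda_k-\ell_k)=\sum_ke_{z_k}(\nu_k)\ge e_N(\bn).$$
So $v$ is a potential and $\ell(v)=\sum_k\ell_k$. A charged $\xi\in\O^N$ has $n_k>z_k$ for some $k$, and therefore $H(\xi)>0$. This proves \ref{N}.

For $\mathrm H_2$ let $Y_1=0$ and $Y_2=\theta=(0,0,1)$. Let $x,y$ be the positions of the two electrons relative to their nuclei. Both have law $\pi^{-1}e^{-2|x|}dx$, for which each coordinate has second moment $1$. In coordinates,
$$D_Y=x_1y_1+x_2y_2-2x_3y_3\ge-\tfrac12(x_1^2+x_2^2+2x_3^2)-\tfrac12(y_1^2+y_2^2+2y_3^2).$$
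Equality holds exactly when
\be\label{comotion}
y=(-x_1,-x_2,x_3).
\ee
This map preserves the law, so it gives the unique optimal coupling, and $C_3=4$.
\end{proof}

The last computation leads to a neutral system, made of protons only, for which the limit itself is wrong.

\begin{exam}[Three protons]\label{exh3}
Let $q\ge2$, and let $\nu_1=\delta_0+\delta_{R\theta}$ be a hydrogen molecule with a long bond and potential $v$. We claim that $\eps^-(\nu_1,2)>-1/2$ if $R$ is large.

By the proof of Theorem \ref{dipolar}, the plan of $\nu_1$, seen from the two nuclei, converges to the coupling \eqref{comotion}. The support of this coupling contains $(0,0)$ and $(-\theta,-\theta)$. So the function $H$ of $\nu_1$ has two zeros $(x,y)$ and $(x',y')$ with
$$x=o(1),\qquad y=R\theta+o(1),\qquad x'=-\theta+o(1),\qquad y'=(R-1)\theta+o(1).$$
By \eqref{addone}, $v(x')\ge|x'-y'|^{-1}$. Moreover $H(x',y)\ge H(x,y)$ and $\ell(v)\ge v(x)$. Therefore
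$$\ell(v)\ge\frac1{|x'-y'|}+\frac1{|x-y|}-\frac1{|x'-y|}=\frac1R+\frac{1+o(1)}{R^2}\,.$$
By \eqref{h2}, $2\eps_1-\ell(v)=e_2(\nu_1)=-1-R^{-1}+O(R^{-3})$. Thus $2\eps_1\ge-1+(1+o(1))R^{-2}$, which proves the claim.

Now fix such an $R$ and take a hydrogen atom $\nu_2=\delta_0$ as second fragment. Since $\eps^+(\nu_2,1)=-1/2$, Theorem \ref{aufbau} gives
$$E_\infty(\nu_1,\nu_2)<E(\nu_1)+E(\nu_2).$$
By Remark \ref{diatomic}, the two fragments attract with an energy of the order of the inverse of their distance. For the Schr\"odinger operator and large $R$ the same system dissociates into neutral fragments, because the electron affinity of hydrogen is smaller than its ionization energy.
\end{exam}

\subsection{Perspectives}

For a neutral diatomic molecule we have determined the order of the attraction in two cases. It is $R^{-1}$ if a ground state of the dissociated system has charged configurations, and it is $R^{-3}$ under \ref{N}. In the remaining borderline case $H$ has charged zeros which no ground state uses, and we only have the bounds of Remark \ref{diatomic}. We do not know which case occurs for two identical atoms with $z\ge3$. The question is whether \eqref{allnumbers} extends to the potentials of these atoms. It is close to the additivity property (P2) conjectured in \cite{bbcd18}, which we do not settle, and to the particle number fluctuations studied in \cite{dln25}. It would also be useful to prove that the highest occupied level of lithium lies above $-1/2$; by Remark \ref{odd}, this would add LiH to the examples above.

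\end{document}
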